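\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}
\newtheorem*{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\X}{\mathcal X}
\newcommand{\Pol}{\mathcal P}

\begin{document}

\title[Classical simulation of weakly interacting fermions]{Classical simulation of weakly interacting fermions up to the interaction time, for arbitrary hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fermions with an arbitrary quadratic Hamiltonian and a few-body interaction of strength $J$ per mode. We begin with an abstract truncation theorem for hierarchies whose generators grow linearly with the level. Applied to the Heisenberg equation, it approximates an evolved few-body observable in operator norm by a polynomial whose degree does not depend on the hopping or on the number of modes. We then show that a connected Feynman diagram can be estimated in time polynomial in the number of modes, with an exponent independent of its order. Consequently, few-body expectation values in any Gaussian initial state can be computed classically, to any fixed accuracy, in polynomial time for $t\leq C/J$, where $C$ is arbitrary. For $t=J^{-1-\delta}$ the same problem is as hard as general quantum computation.
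\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the time scale on which weakly interacting fermions can be simulated on a classical computer. The Hamiltonian has the form
\begin{equation}\label{H}
H=H_0+V ,
\end{equation}
where $H_0$ is quadratic in the fields and $V$ is an interaction of strength $J$ per mode. Given a Gaussian initial state $\omega$, such as a Fermi sea, and a few-body observable $A$, we want to compute $\omega(A(t))$. For $V=0$ this takes polynomial time \cite{Val,TD}. The interaction needs a time of order $1/J$ to act on a particle, so one expects the problem to stay tractable while $Jt$ is bounded. During that time, however, the particle spreads over a number of modes which diverges as $J\to0$.

The closest results are recent. Facelli, Fawzi and Fawzi \cite{FFF} proved error bounds at weak coupling for Majorana propagation \cite{MP}, a method that discards the monomials of high degree in $A(t)$. Zhao, Marvian and Tong \cite{ZMT} gave simulation algorithms based on the interaction picture, using that the free evolution preserves the degree. Both works control the growth of the degree in the normalized Frobenius norm. That norm measures the error on average over initial states, and gives no useful bound for a prescribed pure state.

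To our knowledge, the available guarantees for a prescribed state restrict the spreading under $H_0$, or else the total amount of interaction. Cluster expansions \cite{WA} require the local strength of the whole Hamiltonian, multiplied by $t$, to be bounded. Estimates based on the light cone, or on the $\ell^1$ norm of the free propagator, lose a power of $t$ for delocalized particles. Decompositions into Gaussian operations \cite{DK,ROK} cost exponentially in the total number of non-Gaussian gates.

We reach the scale $1/J$ for every Gaussian state and every $H_0$. Our starting point is the method by which C\'ardenas, Pavlovi\'c and Warner \cite{CPW} treat a Kac model with higher-order collisions. They consider hierarchies that couple each level to boundedly many higher ones, through operators whose norms are linear in the level. The iterated Duhamel series then converges on a time interval independent of the system size, and a global a priori bound allows the argument to be restarted. For us the level is the degree of an observable, and the a priori bound is unitarity.

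\subsection{Higher-order interactions}
Let $N$ be even, and let $\gamma_1,\dots,\gamma_N$ be Majorana operators: they are Hermitian and $\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$. For a set $X=\{X_1<\dots<X_\ell\}$ of even size we put
$$\gamma_X=i^{\ell/2}\gamma_{X_1}\cdots\gamma_{X_\ell},$$
which is Hermitian and unitary. We write $\Pol_k$ for the span of the products of at most $k$ Majorana operators. Norms of operators and matrices are operator norms.

Fix an even integer $q\geq4$. For $s\in[0,t]$ the two parts of \eqref{H} are
$$H_0(s)=\frac i4\sum_{a,b}h_{ab}(s)\gamma_a\gamma_b ,\qquad V(s)=\sum_{|X|\in\{4,6,\dots,q\}}v_X(s)\gamma_X ,$$
with $h(s)$ real antisymmetric and $v_X(s)$ real.

\begin{hypothesis}
The following hold throughout.
\begin{enumerate}
\item[\textbf{(H1)}] The coefficients $h$ and $v_X$ are piecewise constant in time, with $p$ pieces.
\item[\textbf{(H2)}] $\sum_{X\ni a}|v_X(s)|\leq J$ for every $a$ and $s$.
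\end{enumerate}
\end{hypothesis}

\begin{remark}
There is no underlying geometry. The matrix $h$ may be dense and arbitrarily large, and it need not conserve the particle number. The norm of $V$ may be of order $NJ$.
\end{remark}

\subsection{The simulation problem}
Let $iU'=HU$, $U(0)=1$, and $A(t)=U(t)^*AU(t)$. A state $\omega$ is \emph{Gaussian} if it vanishes on odd products and satisfies Wick's rule
\begin{equation}\label{wick}
\omega(b_1\cdots b_{2\ell})=\sum_{\text{pairings }\pi}\operatorname{sgn}(\pi)\prod_{\{\alpha<\beta\}\in\pi}\omega(b_\alpha b_\beta)
\end{equation}
for linear combinations $b_\alpha$ of Majorana operators. It is specified by the matrix $C_{ab}=\omega(\gamma_a\gamma_b)$. Since $C\geq0$ and $C+C^T=2$, we have $\|C\|\leq2$.

The input consists of $h$, $v$, $C$, $t$, an accuracy $\ve\in(0,1)$, and a monomial $A=\gamma_{X^0}$ of even degree $k\geq 2$. A \emph{simulation} is a randomized classical algorithm which returns $\omega(A(t))$ within $\ve$, with probability at least $2/3$. Its cost is the number of arithmetic operations, comparisons and draws of uniform random numbers. We measure the size of the input by
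$$n=N+p+\#\{\text{nonzero coefficients }v_X\text{ in all pieces}\}+\log\big(2+t\max_s\|h(s)\|\big).$$

\subsection{The results in brief}\

\emph{(1) Abstract Truncation of Hierarchies.} A contractive evolution whose generator is bounded linearly in the level stays within $\ve$ of level $e^{O(t)}\log(1/\ve)$. See Theorem \ref{thm1}.

\emph{(2) Low Degree in Operator Norm.} The observable $A(t)$ is within $\ve$ of an explicit polynomial of degree $D=O\big(e^{O(Jt)}(k+\log(1/\ve))\big)$. See Theorem \ref{thm2}.

\emph{(3) Classical Simulation.} There is a simulation of cost $D^{cD}n^c$, with $c$ an absolute constant. See Theorem \ref{thm3}. Theorem \ref{thm4} is the analogue for circuits, and Proposition \ref{opt} shows that the time scale cannot be improved by a power.

\medskip
Let us place these results in context.
\begin{enumerate}
\item \emph{What is new in Theorem \ref{thm2}?} For spin systems, Kuwahara \cite{Kuw} proved a commutator bound linear in the degree, by splitting the Hamiltonian into commuting parts, and iterated it over short time steps. Lemma \ref{comm} is a fermionic version of his bound, and our iteration is close to his. Combined with the interaction picture used in \cite{ZMT}, it removes $H_0$ from the estimate in operator norm.

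\item \emph{Why is Theorem \ref{thm2} not enough?} A polynomial of degree $D$ has up to $N^D$ coefficients. The main new step is to remove $D$ from the exponent of $N$. We sum self-energy insertions as matrices, as in bold diagrammatic Monte Carlo \cite{PS}. Each remaining piece of a diagram contains two edge-disjoint spanning trees. We sample along the first and bound the variance with the second. Such pairs of trees are familiar in the study of $\phi^4$ graphs \cite{PY}, and the sampling is of the $\ell^2$ type used in \cite{VdN}. A non-rigorous argument that convergent diagrammatic series give efficient algorithms appears in \cite{RPS}.

\item \emph{What is left open?} For fixed $Jt$ the cost is $n^c(1/\ve)^{O(\log\log(1/\ve))}$, which is not quite polynomial in $1/\ve$. We obtain a polynomial in $1/\ve$ for circuits, and in continuous time after shortening $t$ by an arbitrarily small power of $\log(1/\ve)$. Our constants are far from practical.
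\end{enumerate}

\noindent\emph{Organization of the paper.} Section \ref{main} states the results and Section \ref{app} gives examples. Section \ref{heis} sets up the Heisenberg equation as a hierarchy. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{pf1}, Theorems \ref{thm3} and \ref{thm4} in Section \ref{pf2}, and Proposition \ref{opt} in Section \ref{pf3}.

\section{Main Results}\label{main}

\subsection{The functional framework}
Let $\X$ be a Banach space with closed subspaces $\X^{(1)}\subset\X^{(2)}\subset\cdots$. Let $\delta_u$, $u\in[0,t]$, be bounded operators on $\X$, piecewise continuous in $u$. We consider the equation
\begin{equation}\label{eq}
B'(u)=\delta_uB(u)
\end{equation}
under two assumptions. The first is the analogue of Condition 1 of \cite{CPW}.

\begin{condition}\label{c1}
There are $R>0$ and an integer $r\geq1$ such that, for all $u$, $k$ and $P\in\X^{(k)}$,
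$$\delta_uP\in\X^{(k+r)}\qquad\text{and}\qquad\|\delta_uP\|\leq Rk\|P\| .$$
\end{condition}

\begin{condition}\label{c2}
The propagator of \eqref{eq} from any time to any later time has norm at most one.
\end{condition}

Given $k\geq1$ and $\ve\in(0,1)$, put
$$L=\lceil 8rRt\rceil,\qquad \kappa_j=(r+1)^j\big(k+\lceil\log_2(6/\ve)\rceil\big),\qquad D=\kappa_L .$$
Divide $[0,t]$ into consecutive intervals $I_1,\dots,I_L$ of equal length.

\begin{definition}
A tuple $u_1<\dots<u_m$ is \emph{admissible} if, for every $j$, fewer than $\kappa_{j-1}$ of its entries lie in $I_j$. The \emph{truncated solution} is
\begin{equation}\label{trunc}
\widetilde B=\sum_{m\geq0}\int_{\text{admissible}}\delta_{u_m}\cdots\delta_{u_1}B(0)\,du_1\cdots du_m .
\end{equation}
\end{definition}

\begin{theorem}[Truncation of Hierarchies]\label{thm1}
Assume Conditions \ref{c1} and \ref{c2}, and let $B(0)\in\X^{(k)}$ have norm at most one. Then every admissible tuple satisfies $k+rm\leq D$. Moreover, $\widetilde B\in\X^{(D)}$ and $\|B(t)-\widetilde B\|\leq\ve$.
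\end{theorem}

\subsection{Approximation of observables}
For fermions we will have $r=q-2$ and $R=8qJ$. Accordingly, we set
$$D(\ve)=(q-1)^{\lceil64q(q-2)Jt\rceil}\big(k+\lceil\log_2(6/\ve)\rceil\big).$$

\begin{theorem}[Low Degree in Operator Norm]\label{thm2}
For every $A\in\Pol_k$ with $\|A\|\leq1$ there is $\widetilde A\in\Pol_{D(\ve)}$ such that $\|A(t)-\widetilde A\|\leq\ve$.
\end{theorem}

The same polynomial therefore works for all initial states, Gaussian or not.

\subsection{Classical algorithms}

\begin{theorem}[Classical Simulation]\label{thm3}
There is an absolute constant $c$ such that the following hold.
\begin{enumerate}
\item[(a)] There is a simulation of cost at most $D^{cD}n^c$, where $D=D(\ve/2)$.
\item[(b)] Fix $k$, $q$ and $\alpha>0$. If $Jt\leq(\log(2/\ve))^{-\alpha}$, there is a simulation of cost polynomial in $n$ and $1/\ve$.
\end{enumerate}
\end{theorem}

\begin{remark}
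Fix $k$ and $q$. For fixed $\ve$, the cost in (a) is polynomial as long as $Jt\leq c_q\log\log n$, with a suitable $c_q>0$. For fixed $Jt$, it is polynomial as long as $\ve\geq n^{-1/\log\log n}$.
\end{remark}

A unitary $G$ is \emph{Gaussian} if $G^*\gamma_aG=\sum_bO_{ab}\gamma_b$ for a real orthogonal matrix $O$; we assume it is given through $O$. A \emph{layer} is an operator $W=\sum_Xw_X\gamma_X$ with real coefficients, in which the sets $X$ are pairwise disjoint and have sizes in $\{4,6,\dots,q\}$.

\begin{theorem}[Circuits]\label{thm4}
Let $U=G_de^{-iW_d}G_{d-1}\cdots e^{-iW_1}G_0$, with Gaussian unitaries $G_j$ and layers $W_j$. Then $\omega(U^*AU)$ can be estimated within $\ve$, with probability at least $2/3$, at cost $D^{cD}(N/\ve)^c$. Here $D=kq^d$ and $c$ is an absolute constant.
\end{theorem}

In the last statement, the \emph{mean value} of a qubit circuit is the expectation of $\sigma^z$ on its first output qubit, for the input $|0\cdots0\rangle$.

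\begin{proposition}[Optimality]\label{opt}
Let $q=4$, $k=2$ and $\ve=1/10$.
\begin{enumerate}
\item[(a)] For each $d\geq1$ there is an instance with $Jt\leq d+1$ in which $\|A(t)-P\|\geq1$ for all $P$ of degree less than $2^{d+1}$.
\item[(b)] A simulation of cost $n^{O(1)}\exp(e^{o(Jt)})$ would estimate mean values of circuits on $w$ qubits of depth $O(\log w)$ at cost $\exp(w^{o(1)})$.
\item[(c)] Fix $\delta>0$. A simulation of cost polynomial in $n$ and $t$, for the instances with $\|h\|\leq1$ and $t\leq J^{-1-\delta}$, would estimate mean values of arbitrary quantum circuits at polynomial cost.
\end{enumerate}
\end{proposition}

\section{Applications}\label{app}

\noindent\emph{(1) The Hubbard Model.} Consider any finite graph, any hopping amplitudes, and the interaction $\lambda\sum_xn_{x\uparrow}n_{x\downarrow}$. Up to quadratic and constant terms, this equals $\lambda\sum_x(n_{x\uparrow}-\frac12)(n_{x\downarrow}-\frac12)$, so \textbf{(H2)} holds with $q=4$ and $J=|\lambda|/4$. Densities, currents and spin correlations are combinations of boundedly many monomials. Theorem \ref{thm3} computes them for $t\leq C/|\lambda|$ in every dimension. The initial state may be a Fermi sea, a N\'eel state or a free Gibbs state.

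\medskip
\noindent\emph{(2) Extended Interactions.} For $\sum_{x<y}\phi_{xy}n_xn_y$ one may take $J=\frac14\max_x\sum_{y\neq x}|\phi_{xy}|$. The hopping need not decay at all.

\medskip
\noindent\emph{(3) Other Observables and States.} Since $h$ is unrestricted, a rotation of the modes can be appended at an arbitrarily small price in $Jt$. Thus momentum occupation numbers are covered. So are non-Gaussian initial states prepared by boundedly many layers. One layer prepares a product of the four-mode states $(|0000\rangle+|1111\rangle)/\sqrt2$, up to Gaussian unitaries. For such inputs, sampling all the occupation numbers after a free evolution is believed to be hard \cite{ODMZ}, so one should not expect our results to extend to sampling.

\section{The Heisenberg equation}\label{heis}

Let $U_0$ be the propagator of $H_0$. Then
$$\gamma_a(s):=U_0(s)^*\gamma_aU_0(s)=\sum_bO_{ab}(s)\gamma_b,\qquad O'=hO,\quad O(0)=1,$$
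and $O(s)$ is orthogonal. Hence conjugation by $U_0(s)$ maps each $\Pol_k$ isometrically onto itself.

Put $V_I(s)=U_0(s)^*V(s)U_0(s)$, and let $\Omega(t,s)$ be the unitary propagator of $V_I$, so that $U(t)=U_0(t)\Omega(t,0)$. The operator
$$B(u)=\Omega(t,t-u)^*\,U_0(t)^*AU_0(t)\,\Omega(t,t-u)$$
solves \eqref{eq} with
\begin{equation}\label{inter}
\delta_u=i[V_I(t-u),\,\cdot\,],\qquad B(0)=U_0(t)^*AU_0(t),\qquad B(t)=A(t).
\end{equation}

To verify Condition \ref{c1} we use Bernstein's inequality \cite[Chapter 11]{Boas}: a finite sum $F(\theta)=\sum_jc_je^{i\lambda_j\theta}$ with real frequencies $|\lambda_j|\leq\lambda$ satisfies $\sup_{\mathbb R}|F'|\leq\lambda\sup_{\mathbb R}|F|$.

\begin{lemma}\label{comm}
If $V$ satisfies \textbf{\textup{(H2)}} and $P\in\Pol_k$, then $[V,P]\in\Pol_{k+q-2}$ and
$$\|[V,P]\|\leq8qJk\|P\| .$$
\end{lemma}

\begin{proof}
The commutator $[\gamma_X,\gamma_a]$ vanishes if $a\notin X$. Otherwise it equals $2\gamma_X\gamma_a$, which has degree $|X|-1$. The Leibniz rule gives the first claim.

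\emph{Step One.} Let $W$ be a layer with $|w_X|\leq w$. Its terms commute. If $a$ belongs to one of its sets $X$, then
\begin{equation}\label{rot}
e^{i\theta W}\gamma_ae^{-i\theta W}=\cos(2\theta w_X)\,\gamma_a+i\sin(2\theta w_X)\,\gamma_X\gamma_a ,
\end{equation}
and otherwise $\gamma_a$ is fixed. Thus a matrix element of $e^{i\theta W}Pe^{-i\theta W}$ between unit vectors is a finite sum of exponentials with frequencies at most $2kw$ in modulus. It is bounded by $\|P\|$. Bernstein's inequality at $\theta=0$ gives $\|[W,P]\|\leq2kw\|P\|$.

\emph{Step Two.} Mark each set $X$ independently with probability $|v_X|/(2qJ)$. Keep the marked sets which meet no other marked set. By \textbf{(H2)}, the marking probabilities of the sets meeting a given $X$ add up to at most $1/2$. So $X$ is kept with probability $\pi_X\geq|v_X|/(4qJ)$. The random layer
$$W=\sum_{X\text{ kept}}\frac{v_X}{\pi_X}\gamma_X$$
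has coefficients bounded by $4qJ$, and its expectation is $V$. We apply Step One and average.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{pf1}

\begin{lemma}\label{dyson}
Assume Condition \ref{c1}. For an interval $I$ of length $\theta$ and $P\in\X^{(k)}$,
$$\Big\|\int_{u_1<\dots<u_m,\ u_i\in I}\delta_{u_m}\cdots\delta_{u_1}P\,du\Big\|\leq2^k(2rR\theta)^m\|P\| .$$
\end{lemma}

\begin{proof}
Iterating Condition \ref{c1} bounds the left side by $c_m(R\theta)^m\|P\|$, where
$$c_m=\frac{k(k+r)\cdots(k+(m-1)r)}{m!},\qquad\sum_{m\geq0}c_mx^m=(1-rx)^{-k/r}.$$
Taking $x=1/(2r)$ shows that $c_m\leq2^{k/r}(2r)^m\leq2^k(2r)^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $r\kappa_{j-1}=\kappa_j-\kappa_{j-1}$, an admissible tuple has
$$k+rm\leq\kappa_0+r\sum_{j=1}^L\kappa_{j-1}=D .$$
Let $\tau_j$ be the propagator across $I_j$, and let $T_j$ be the sum of the terms of order less than $\kappa_{j-1}$ in its Duhamel series. Put $P_0=B(0)$ and $P_j=T_jP_{j-1}$. Then $P_L=\widetilde B$, and $P_j\in\X^{(\kappa_j)}$ by induction.

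The length $\theta$ of $I_j$ satisfies $2rR\theta\leq1/4$. Lemma \ref{dyson} therefore gives
$$\|(\tau_j-T_j)P_{j-1}\|\leq2^{\kappa_{j-1}}\sum_{m\geq\kappa_{j-1}}4^{-m}\,\|P_{j-1}\|=\tfrac43\,2^{-\kappa_{j-1}}\|P_{j-1}\| .$$
Let $e_j=\|B(j\theta)-P_j\|$. By Condition \ref{c2}, earlier errors are not amplified and $\|P_{j-1}\|\leq1+e_{j-1}$. Hence
$$e_j\leq e_{j-1}+\tfrac43\,2^{-\kappa_{j-1}}(1+e_{j-1}),\qquad e_0=0 .$$
If $e_0,\dots,e_{j-1}\leq1$, this yields
$$e_j\leq\tfrac83\sum_{i\geq0}2^{-\kappa_i}\leq\tfrac{16}3\,2^{-\kappa_0}\leq\ve<1 .$$
By induction $e_L\leq\ve$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\X^{(k)}=\Pol_k$, with the operator norm, and consider \eqref{inter}. Lemma \ref{comm} also holds for $V_I(s)$, because conjugation by $U_0(s)$ preserves degrees and norms. This gives Condition \ref{c1} with $r=q-2$ and $R=8qJ$. The propagator is a unitary conjugation, which gives Condition \ref{c2}. We take $\widetilde A=\widetilde B$.
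\end{proof}

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}\label{pf2}

\subsection{Evaluation of a diagram}
Graphs may have loops and multiple edges.

\begin{definition}
A \emph{diagram} is a connected graph on the vertices $0,1,\dots,m$, with all degrees even and with the half-edges at each vertex numbered, together with the following data.
\begin{enumerate}
\item A set $X^0\subset\{1,\dots,N\}$ whose size is the degree of the vertex $0$.
\item For each $y\geq1$, real coefficients $v^y_X$, indexed by the sets $X$ whose size is the degree of $y$, with $\sum_{X\ni a}|v^y_X|\leq1$ for all $a$.
\item For each edge $e$, an orientation and an $N\times N$ matrix $K_e$ with $\|K_e\|\leq1$.
\end{enumerate}
Given sets $X^1,\dots,X^m$, the $i$-th half-edge at $y$ carries the index $X^y_i$. Let $k_e$ be the entry of $K_e$ selected by the indices at the two ends of $e$. The \emph{value} of the diagram is
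$$Z=\sum_{X^1,\dots,X^m}\ \prod_{y\geq1}v^y_{X^y}\prod_ek_e .$$
\end{definition}

An edge may be reversed by transposing its matrix. In this subsection $E$ is the number of edges, and $n$ bounds both $N$ and the number of nonzero coefficients at each vertex.

\begin{proposition}\label{diag}
Every diagram has $|Z|\leq1$. For $\eta,\rho\in(0,1)$, its value can be estimated within $\eta$, with probability at least $1-\rho$, at cost $2^{O(E)}(n/\eta)^{O(1)}\log(2/\rho)$.
\end{proposition}

We use the theorem of Nash-Williams \cite{NW} and Tutte \cite{Tut}: a graph has two edge-disjoint spanning trees if and only if every partition of its vertices into $\nu$ nonempty parts is crossed by at least $2(\nu-1)$ edges. Call a nonempty set $S\subset\{1,\dots,m\}$ an \emph{insertion} if exactly two edges join it to its complement.

\begin{lemma}\label{trees}
If $S$ is an insertion which is minimal under inclusion, the graph induced on $S$ has two edge-disjoint spanning trees. If there is no insertion, the whole graph has two such trees.
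\end{lemma}

\begin{proof}
The graph is connected and its degrees are even. So the number of edges leaving a nonempty subset of $\{1,\dots,m\}$ is even and positive, and it is at least four unless the subset is an insertion.

Partition a minimal insertion $S$ into $\nu\geq2$ parts. At least four edges leave each part, and only two leave $S$. Hence at least $(4\nu-2)/2\geq2(\nu-1)$ edges join different parts.

If there is no insertion, every cut has at least four edges, because one of its sides omits $0$. A partition into $\nu\geq2$ parts is then crossed by at least $2\nu$ edges. For a single vertex both trees are empty.
\end{proof}

\begin{lemma}\label{sample}
Suppose that the graph induced on a vertex set $S$ has two edge-disjoint spanning trees $T_1,T_2$. Let $x\in S$ with $0\notin S\setminus\{x\}$, and fix $X^x$. Consider
$$F=\prod_{y\in S\setminus\{x\}}v^y_{X^y}\prod_{e\text{ inside }S}k_e$$
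as a function of the sets $X^y$, $y\in S\setminus\{x\}$. Then $\sum|F|\leq1$. Moreover, for any function $|\varphi|\leq1$ there is a random variable $Y$ with
$$\mathbb EY=\sum F\varphi,\qquad\mathbb E|Y|^2\leq1,$$
which can be sampled at cost $(nE)^{O(1)}$ with one evaluation of $\varphi$.
\end{lemma}

\begin{proof}
If $\|K\|\leq1$, then for all $a$, $i$ and $y\geq1$,
\begin{equation}\label{row}
\sum_X|v^y_X|\,|K(a,X_i)|^2=\sum_b|K(a,b)|^2\sum_{X:\,X_i=b}|v^y_X|\leq1 .
\end{equation}
Root both trees at $x$, and define
$$\mu_j=\prod_{y\in S\setminus\{x\}}|v^y_{X^y}|\prod_{e\in T_j}|k_e|^2,\qquad j=1,2 .$$
Summing over the leaves one at a time with \eqref{row} gives $\sum\mu_j\leq1$.

We draw the sets along $T_1$, moving away from $x$. If the edge $e$ joins $y$ to its parent, we choose $X^y$ with probability $|v^y_{X^y}||k_e|^2$. By \eqref{row} these probabilities add up to at most one. With the remaining probability we stop and return $Y=0$. A complete configuration is drawn with probability $\mu_1$, and in that case we return $Y=F\varphi/\mu_1$.

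Since $F$ vanishes wherever $\mu_1$ does, $\mathbb EY=\sum F\varphi$. Since $|k_e|\leq1$ and the trees are edge-disjoint, $|F|^2\leq\mu_1\mu_2$. Therefore
$$\mathbb E|Y|^2\leq\sum_{\mu_1>0}\frac{|F|^2}{\mu_1}\leq\sum\mu_2\leq1 .$$
Taking $\varphi=1$ gives $\sum|F|=\mathbb E|Y|\leq1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{diag}]
\emph{Step One: removal of an insertion.} Let $S$ be a minimal insertion. Let its two boundary edges end in $S$ at the $i$-th half-edge of $x$ and the $i'$-th half-edge of $x'$, where possibly $x=x'$. Define the matrix
$$\Sigma(a,b)=\sum_{(X^y)_{y\in S}}\mathbf 1\{X^x_i=a,\ X^{x'}_{i'}=b\}\prod_{y\in S}v^y_{X^y}\prod_{e\text{ inside }S}k_e .$$
By Lemmas \ref{trees} and \ref{sample},
$$\sum_b|\Sigma(a,b)|\leq\sum_{X:\,X_i=a}|v^x_X|\leq1 .$$
Rooting at $x'$ gives the same bound for the columns. Schur's test yields $\|\Sigma\|\leq1$.

Orient the first boundary edge into $S$ and the second out of $S$, and let $K_1,K_2$ be their matrices. Replace $S$ and these two edges by a single edge with matrix $K_1\Sigma K_2$. The new graph is connected, and the remaining degrees are unchanged. We obtain a diagram with the same value and fewer vertices.

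After at most $m$ such steps no insertion is left. Lemmas \ref{trees} and \ref{sample}, with $x=0$, then give $|Z|\leq1$. Since $Z$ is linear in each $K_e$, we also obtain the following stability property:
\begin{equation}\label{stab}
\text{replacing one matrix $K_e$ by $K_e'$ changes $Z$ by at most $\|K_e-K_e'\|$.}
\end{equation}

\emph{Step Two: the algorithm.} Put $\eta'=\eta/(2m+1)$. A minimal insertion and its two trees can be found by exhaustive search, at cost $2^{O(E)}$.

To estimate $\Sigma(a,b)$, draw $X^x$ with probability $|v^x_{X^x}|\mathbf 1\{X^x_i=a\}$, returning zero with the remaining probability. Then apply Lemma \ref{sample} with $\varphi=\operatorname{sgn}(v^x_{X^x})\mathbf 1\{X^{x'}_{i'}=b\}$. This estimator is unbiased and has second moment at most one. By taking medians of means of its real and imaginary parts, $O(N^2\eta'^{-2}\log(2/\rho'))$ samples determine $\Sigma(a,b)$ within $\eta'/N$, except with probability $\rho'$.

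If all $N^2$ estimates succeed, the resulting matrix satisfies $\|\widehat\Sigma-\Sigma\|\leq\eta'$. Then $\widehat\Sigma/(1+\eta')$ has norm at most one and is within $2\eta'$ of $\Sigma$. We use it in place of $\Sigma$ in Step One. The result is again a diagram, and by \eqref{stab} the value has changed by at most $2\eta'$.

We repeat this with fresh samples until no insertion remains, and estimate the last diagram within $\eta'$ by Lemma \ref{sample}. (If a failed estimate makes some probabilities add up to more than one, we stop.) The total error is at most $(2m+1)\eta'=\eta$. It remains to take $\rho'=\rho/(mN^2+1)$.
\end{proof}

\subsection{Expansion into diagrams}
We rescale time so that $J=1$. This changes neither $Jt$ nor $n$. With the notation of \eqref{inter}, let
$$a_m(u)=\omega\big(\delta_{u_m}\cdots\delta_{u_1}B(0)\big).$$
The cancellation of disconnected graphs in the next proof is standard; see for instance \cite{PGM}.

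\begin{lemma}\label{feyn}
Suppose that $k+(q-2)m\leq D$, and put $Q=(32D)^D$. Then $a_m(u)$ is an explicit linear combination of at most $Q$ values of diagrams, each with at most $D$ edges. The moduli of the coefficients add up to at most $Q$.
\end{lemma}

\begin{proof}
Put $s_0=t$ and $s_y=t-u_y$. Expanding the commutators gives
$$a_m(u)=i^m\sum_{\sigma\in\{\pm1\}^m}\sigma_1\cdots\sigma_m\,\omega(\Pi_\sigma).$$
Here $\Pi_\sigma$ is obtained from $B(0)$ by multiplying successively by $V_I(s_1),\dots,V_I(s_m)$, on the left if $\sigma_y=1$ and on the right otherwise.

Expand each $V_I(s_y)$ into monomials, and fix the size of the set $X^y$ labelling them. We regard the factor $b_{y,i}=\gamma_{X^y_i}(s_y)$ as the $i$-th half-edge of a vertex $y$, for $0\leq y\leq m$, and order the half-edges lexicographically. Each pairing $\pi$ in \eqref{wick} defines a graph with even degrees.

The order of the factors in $\Pi_\sigma$ differs from the lexicographic one by a permutation of blocks of even length. So the term of $\pi$ equals its sign in the lexicographic order, times a product over its pairs $\alpha<\beta$. The factor of such a pair is $\omega(b_\alpha b_\beta)$ if $b_\alpha$ stands to the left of $b_\beta$ in $\Pi_\sigma$, and $-\omega(b_\beta b_\alpha)$ otherwise. For an edge from $y$ to $y'$ this is an entry of
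$$O(s_y)\,C\,O(s_{y'})^T\qquad\text{or}\qquad-O(s_y)\,C^T\,O(s_{y'})^T .$$
Both matrices have norm at most $2$.

The relative position of two vertices $y<y'$ in $\Pi_\sigma$ depends only on $\sigma_{y'}$. Suppose that the graph has a component omitting $0$, and let $y$ be its least vertex. Then no edge factor depends on $\sigma_y$, and the sum over $\sigma_y$ vanishes. Thus only connected graphs remain. Each contributes a phase times $2^E$ times the value of a diagram.

Finally, $q\leq2(q-2)$ implies $2E\leq k+qm\leq2D$. There are at most $2^D$ choices of $\sigma$, at most $q^m\leq4^D$ choices of the sizes, and at most $(2D)^D$ pairings. Together with $2^E\leq2^D$, this gives the bound $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(a) By Theorem \ref{thm2}, applied with accuracy $\ve/2$, it suffices to estimate $\omega(\widetilde B)$ within $\ve/2$. From \eqref{trunc},
\begin{equation}\label{mc}
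\omega(\widetilde B)=\sum_{m:\ k+(q-2)m\leq D}\frac{t^m}{m!}\,\mathbb E\big[\mathbf 1\{u\text{ admissible}\}\,a_m(u)\big],
\end{equation}
where $u$ consists of $m$ independent uniform points of $[0,t]$, sorted. The weights $t^m/m!$ add up to at most $e^t\leq D$. So it is enough to find each expectation within $\ve/(2D)$.

Lemma \ref{feyn} and Proposition \ref{diag} give $|a_m|\leq Q$. By Chebyshev's inequality, $O(Q^2D^3\ve^{-2})$ samples of $u$ for each $m$ bring all the empirical means within $\ve/(4D)$ of the expectations, except with probability $1/6$.

For each sample we estimate all the diagrams of Lemma \ref{feyn} within $\eta=\ve/(4DQ)$. This adds at most $\ve/(4D)$ to the error of each mean. We choose $\rho$ so that all these estimates succeed, except with probability $1/6$.

The matrices $O(s)$ are products of at most $p$ matrix exponentials. Scaling and squaring computes them within $\eta''$ at cost polynomial in $n$ and $\log(1/\eta'')$. By \eqref{stab} it suffices to take for $\eta''$ a small multiple of $\eta/D$, and to normalize the edge matrices as we did $\widehat\Sigma$.

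By Proposition \ref{diag}, the total cost is
\begin{equation}\label{cost}
D^{O(D)}(n/\ve)^{O(1)},
\end{equation}
with absolute constants. Since $1/\ve\leq2^D$, this proves (a).

(b) By (a) we may assume that $\ve$ is small in terms of $k,q,\alpha$. Then $t\leq 1/2$ and
$$x:=2rRt\leq(\log(2/\ve))^{-\alpha/2}\leq\tfrac12 .$$
By Lemma \ref{dyson}, the terms of order $m\geq M$ in the Duhamel series on $[0,t]$ add up to at most $2^{k+1}x^M$ in norm. This is at most $\ve/2$ for some
$$M=O\Big(\frac{\log(1/\ve)}{\log\log(1/\ve)}\Big).$$
We run the algorithm of (a) with $D=k+(q-2)M$, replacing the indicator in \eqref{mc} by one. The bound \eqref{cost} still holds, and now $D^{O(D)}=\ve^{-O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
We conjugate the $k$ factors of $A$ through the circuit one gate at a time. A Gaussian gate acts on each factor by an orthogonal matrix.

By \eqref{rot}, a layer acts on each factor by a sum of at most $q^2$ operations. One is multiplication by a diagonal matrix with entries in $[-1,1]$. Each of the others is specified by a size $\ell$ and a position $i\leq\ell$. Up to a phase depending only on $\ell$ and $i$, it maps
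$$\gamma_a\longmapsto\sum_{|X|=\ell,\ X_i=a}\sin(2w_X)\prod_{j\neq i}\gamma_{X_j}.$$
This attaches a new vertex of degree $\ell$ to the factor. Its coefficients $\sin(2w_X)$ satisfy the bound required in a diagram, since the sets of a layer are disjoint.

In any term, at most $k\sum_{j<d}(q-1)^j\leq D$ such choices are made, and at most $D$ factors are left at the end. We pair them by \eqref{wick}. The resulting graph is connected, because every vertex was attached to an earlier one. Each edge carries a product of orthogonal matrices, diagonal contractions and at most one copy of $C$.

Hence $\omega(U^*AU)$ is a combination of $D^{O(D)}$ values of diagrams with at most $2D$ edges, with coefficients bounded by $2^D$. We apply Proposition \ref{diag} to each of them, with $\eta=\ve D^{-O(D)}$ and $\rho=D^{-O(D)}$.
\end{proof}

\section{Optimality}\label{pf3}

\begin{proof}[Proof of Proposition \ref{opt}]
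We use the standard representation of a qubit by Majorana operators. Give each of $w$ qubits four operators $\gamma_1,\dots,\gamma_4$, and set
$$\sigma^x=-i\gamma_2\gamma_3,\qquad\sigma^y=-i\gamma_3\gamma_1,\qquad\sigma^z=-i\gamma_1\gamma_2 .$$
These satisfy the Pauli relations and commute for different qubits. The Fock state in which $-i\gamma_1\gamma_2=-i\gamma_3\gamma_4=1$ for every qubit is Gaussian, and it restricts to $|0\cdots0\rangle$. We take $A=\sigma^z_1$, a monomial up to sign.

Single-qubit gates are generated by quadratic Hamiltonians. With $V=0$ and $\|h\|\leq1$, a round of them takes time at most $\pi$. A controlled-$Z$ gate equals $\exp(i\pi\sigma^z_j\sigma^z_{j'}/4)$ up to single-qubit gates. So a round of such gates on disjoint pairs is produced by a quartic $V$ of strength $J$ in time $\pi/(4J)$. Since $h$ is unrestricted, the single-qubit rounds can be made arbitrarily short. A circuit with $d$ rounds of controlled-$Z$ gates thus becomes an instance with $N=4w$ and $Jt\leq d+1$.

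(a) A binary tree of CNOT gates of depth $d$ evolves $\sigma^z_1$ into a product of $2^d$ operators $\sigma^z_j$. This is a monomial of degree $2^{d+1}$, and it is orthogonal for the normalized trace $\operatorname{tr}$ to every $P$ of lower degree. Hence
$$\|A(t)-P\|\geq\big|\operatorname{tr}\big(A(t)(A(t)-P)\big)\big|=1 .$$

(b) Every two-qubit gate is a product of boundedly many controlled-$Z$ and single-qubit gates. A circuit of depth $O(\log w)$ therefore gives $n=w^{O(1)}$ and $Jt=O(\log w)$. Substituting these into the assumed cost proves the claim.

(c) Keep $\|h\|\leq1$ and choose $J=(8d)^{-1/\delta}$. The total time is
$$t\leq\pi(d+1)+\frac{\pi d}{4J}\leq\frac{8d}J=J^{-1-\delta}.$$
Both $n$ and $t$ are polynomial in the size of the circuit, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Boas} R. P. Boas, \emph{Entire Functions}, Academic Press, 1954.

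\bibitem{CPW} E. C\'ardenas, N. Pavlovi\'c and W. Warner, Derivation of a Boltzmann equation with higher-order collisions from a generalized Kac model, arXiv preprint, November 2022.

\bibitem{DK} B. Dias and R. Koenig, Classical simulation of non-Gaussian fermionic circuits, \emph{Quantum} 8 (2024), 1350.

\bibitem{FFF} G. Facelli, H. Fawzi and O. Fawzi, Fast convergence of Majorana Propagation for weakly interacting fermions, arXiv:2601.05226.

\bibitem{Kuw} T. Kuwahara, Exponential bound on information spreading induced by quantum many-body dynamics with long-range interactions, \emph{New J. Phys.} 18 (2016), 053034.

\bibitem{MP} A. Miller et al., Simulation of fermionic circuits using Majorana Propagation, arXiv:2503.18939.

\bibitem{NW} C. St. J. A. Nash-Williams, Edge-disjoint spanning trees of finite graphs, \emph{J. London Math. Soc.} 36 (1961), 445--450.

\bibitem{ODMZ} M. Oszmaniec, N. Dangniam, M. E. S. Morales and Z. Zimbor\'as, Fermion Sampling: a robust quantum computational advantage scheme using fermionic linear optics and magic input states, \emph{PRX Quantum} 3 (2022), 020328.

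\bibitem{PY} E. Panzer and K. Yeats, Feynman symmetries of the Martin and $c_2$ invariants of regular graphs, arXiv:2304.05299.

\bibitem{PGM} R. E. V. Profumo, C. Groth, L. Messio, O. Parcollet and X. Waintal, Quantum Monte Carlo for correlated out-of-equilibrium nanoelectronic devices, \emph{Phys. Rev. B} 91 (2015), 245154.

\bibitem{PS} N. Prokof'ev and B. Svistunov, Bold diagrammatic Monte Carlo technique: when the sign problem is welcome, \emph{Phys. Rev. Lett.} 99 (2007), 250201.

\bibitem{ROK} O. Reardon-Smith, M. Oszmaniec and K. Korzekwa, Improved simulation of quantum circuits dominated by free fermionic operations, \emph{Quantum} 8 (2024), 1549.

\bibitem{RPS} R. Rossi, N. Prokof'ev, B. Svistunov, K. Van Houcke and F. Werner, Polynomial complexity despite the fermionic sign, \emph{EPL} 118 (2017), 10004.

\bibitem{TD} B. M. Terhal and D. P. DiVincenzo, Classical simulation of noninteracting-fermion quantum circuits, \emph{Phys. Rev. A} 65 (2002), 032325.

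\bibitem{Tut} W. T. Tutte, On the problem of decomposing a graph into $n$ connected factors, \emph{J. London Math. Soc.} 36 (1961), 221--230.

\bibitem{Val} L. G. Valiant, Quantum circuits that can be simulated classically in polynomial time, \emph{SIAM J. Comput.} 31 (2002), 1229--1254.

\bibitem{VdN} M. Van den Nest, Simulating quantum computers with probabilistic methods, \emph{Quantum Inf. Comput.} 11 (2011), 784--812.

\bibitem{WA} D. S. Wild and \'A. M. Alhambra, Classical simulation of short-time quantum dynamics, \emph{PRX Quantum} 4 (2023), 020340.

\bibitem{ZMT} C. Zhao, I. Marvian and Y. Tong, Efficient classical simulation of weakly interacting fermion dynamics, arXiv:2608.19448.

\end{thebibliography}

\end{document}
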